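# Nearly Optimal Polytopal Approximation through Floating and Illumination Bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a convex body in $\mathbb R^d$, let $K_t$ be its floating body, and put $\tau=t/\mathrm{vol}_d(K)<\frac12$. We find a polytope $P_n$ with $n$ vertices such that $K_t\subset P_n\subset K$ and
$$n\le C\ln d\,\bigl(1+d\,\tau^{2/d}\bigr)\frac{\mathrm{vol}_d(K\setminus K_t)}{t}.$$
Apart from the logarithm, this is best possible for every $d$ and every $\tau$. To prove the lower bound we show that every covering of the sphere by equal caps smaller than a hemisphere has density at least $d/30$. For the illumination body $K^t$ and a polytope $P_n\supset K$ with at most $n$ facets we prove
$$\mathrm{vol}_d(K^t\setminus K)\le 9d\,\mathrm{vol}_d(P_n\setminus K)\qquad\text{if}\qquad n\le\frac{\mathrm{vol}_d(K^t\setminus K)}{9dt}$$
and $\mathrm{vol}_d(K^t)\le e\,\mathrm{vol}_d(K)$. Here the order $d$ is optimal.

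## 1. Introduction

We look for estimates of the approximation of a convex body by polytopes that hold for all bodies and at all scales, with the correct dependence on the dimension. For a smooth body and a large number of vertices or facets, the error is governed by the affine surface area [Gr]. Schütt [S] showed that in general its role is taken by the floating body $K_t$ and the illumination body $K^t$. Write $|\cdot|$ for volume. He proved that, for $t$ below a fixed fraction of $|K|$, some polytope with
$$n\le \frac{e^{16d}}{|B_2^d|}\,\frac{|K\setminus K_t|}{t}\tag{1.1}$$
vertices lies between $K_t$ and $K$. He also proved, for small $t$, that a polytope $P_n\supset K$ with at most $n\le c|K^t\setminus K|/(dt)$ facets satisfies
$$|K^t\setminus K|\le Cd^4\,|P_n\setminus K|.\tag{1.2}$$

The factor in (1.1) is at least $(cd)^{d/2}$, and the estimate appears unchanged in the survey [PSW]. The economic cap coverings of Bárány and Larman [BL], recently extended to log-concave measures by Pafis [Pf], give related bounds with constants depending on $d$. The $\varepsilon$-net theorem [HW], applied to the uniform measure on $K\setminus K_t$, gives the factor $Cd\ln(2|K\setminus K_t|/t)$, which is unbounded as $t\to0$.

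In Section 2 we replace the factor in (1.1) by $Cd\ln d$ for all $t$, and by $C\ln d$ for $t\le d^{-d/2}|K|$. The Euclidean ball shows that at every scale only a logarithm is lost. We do not decide whether this logarithm is needed. Removing it would improve the order of Rogers' bound for coverings of space by balls. In Section 3 we replace $d^4$ in (1.2) by $d$ and show that this is the right order.

Throughout, $d\ge2$, and $c,C$ are positive absolute constants that may change from line to line. We write $[A]$ and $[x,A]$ for convex hulls, $cg(K)$ for the center of gravity, $h_K$ for the support function, $K^\circ$ for the polar body, and $\|\cdot\|_K$ for the gauge. A cap is the intersection of $K$ with a closed halfspace.

The floating body $K_t$ is the set of points $x$ such that every closed halfspace containing $x$ meets $K$ in volume at least $t$. This agrees with the definition in [SW]. We put
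$$w(t)=|K\setminus K_t|.$$
The interior of a cap of volume $t$ misses $K_t$, so $w(t)\ge t$. By the separation theorem, if a finite set $Y$ meets every cap of volume $t$, then $K_t\subset[Y]$.

The illumination body [W] is
$$K^t=\{x:\ |[x,K]\setminus K|\le t\}.$$
The function $x\mapsto|[x,K]\setminus K|$ is convex. If $K$ is a polytope, it is the total volume of the pyramids with apex $x$ over the facets visible from $x$ (see [S, Section 1]).

## 2. The Floating Body

Let $N(K,t)$ be the least number of vertices of a polytope $P$ with $K_t\subset P\subset K$.

**Theorem 2.1.** *Let $K$ be a convex body in $\mathbb R^d$ and $0<t<\frac12|K|$. Put $\tau=t/|K|$ and $\kappa=2+\min\{d,\ln\frac1\tau\}$. Then*
$$N(K,t)\le C\ln\kappa\,\bigl(1+d\,\tau^{2/d}\bigr)\frac{|K\setminus K_t|}{t}.$$

**Theorem 2.2.** *For $K=B_2^d$ and $0<t<\frac12|K|$,*
$$N(K,t)\ge \frac1{90}\bigl(1+d\,\tau^{2/d}\bigr)\frac{|K\setminus K_t|}{t}.$$

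The two bounds have the same order when $\tau$ is bounded below, and they never differ by more than a factor $C\ln d$.

The gap is tied to a classical problem. Let $\vartheta_{d-1}$ be the least density of a covering of $\mathbb R^{d-1}$ by equal balls. For $K=B_2^d$ the number $N(K,t)$ is a covering number of the sphere by caps, and the usual passage to small caps gives
$$\lim_{t\to0}\frac{t\,N(K,t)}{|K\setminus K_t|}=\frac{2\vartheta_{d-1}}{d+1}.$$
To our knowledge, the best estimates are still $cd\le\vartheta_d\le Cd\ln d$ [CFR, R, D]. Replacing $\ln\kappa$ by $o(\ln d)$ for small $t$ would give $\vartheta_d=o(d\ln d)$.

Next we consider the volume of $K\setminus P_n$. Let $as(K)$ be the affine surface area. By [SW], $w(t)t^{-2/(d+1)}$ tends to $a_d\,as(K)$ as $t\to0$, where $a_d$ is of the order $d$. Hence any polytopes with $K_t\subset P_n\subset K$ and $n\le C^dw(t)/t$ vertices satisfy
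$$\limsup_{t\to0}\ n^{\frac2{d-1}}|K\setminus P_n|\le C'd\ as(K)^{\frac{d+1}{d-1}}.\tag{2.1}$$
This is the order of best approximation for smooth bodies, whereas (1.1) gives $d^2$ in place of $d$.

In [PSW, Section 3] it is asked whether the *floating body algorithm* achieves (2.1). Given $x_1,\dots,x_{k-1}$, this algorithm chooses a supporting hyperplane of $K_t$ that has all these points on the same closed side as $K_t$. It then takes for $x_k$ a farthest point of $K$ on the other side. It stops when there is no such hyperplane, and then $K_t\subset[x_1,\dots,x_n]$. The answer is affirmative.

**Proposition 2.3.** *If $K_t\neq\emptyset$, the floating body algorithm stops after at most $2^dw(t)/t$ steps.*

*Proof.* Let $D_k$ be the cap cut off in step $k$. It contains a point of $K_t$, so $|D_k|\ge t$. Let $g_k$ be the affine function that is $0$ at $x_k$ and $1$ on the hyperplane. Then $g_k\ge0$ on $K$, and $g_k(x_i)\ge1$ for $i<k$. Put $S_k=\frac12(x_k+D_k)$. We have $g_k\le\frac12$ on $S_k$, and $g_k\ge\frac12$ on $S_i$ for $i<k$. So the $S_k$ are subsets of $K\setminus K_t$ with disjoint interiors, each of volume at least $2^{-d}t$. ∎

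For Theorem 2.1 we use the following known facts.

**(A)** If a real random variable $U$ has a log-concave density, mean $0$ and variance $1$, then its density is at most $1$, $\mathbb P(U\ge0)\ge1/e$, and $\mathbb P(U\ge r)\le e^{1-r}$ [LV, Section 5]. There is an absolute constant $\alpha\ge1$ such that $\|U\|_q\le\alpha\frac qp\|U\|_p$ for all log-concave $U$ and $2\le p\le q$ [BGVV, Theorem 2.4.6].

**(B)** Let $X$ be a random vector in $\mathbb R^d$ with log-concave density $f$, mean $m$ and covariance matrix $\Sigma$. The slicing theorem of Klartag and Lehec [KL] says that
$$\|f\|_\infty\sqrt{\det\Sigma}\le C^d.$$
Let $Z_p$ be the body with support function $\phi\mapsto\|\langle\phi,X-m\rangle\|_p$. Paouris ([Pa], [BGVV, Theorem 5.1.17]) proved that
$$|Z_p|\le\bigl(C\sqrt{p/d}\bigr)^d\sqrt{\det\Sigma},\qquad 2\le p\le d.$$
If $X$ is uniform on a convex body $D$, then $|\Sigma^{1/2}B_2^d|\ge(d+2)^{-d/2}|D|$, because ellipsoids minimize $\det\Sigma$ for given volume.

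**(C)** If $cg(K)=0$, then $|K||K^\circ|\le(C/d)^d$ by the Blaschke–Santaló inequality, and $|K\cap(-K)|\ge2^{-d}|K|$ [MP]. Every origin-symmetric convex body $T$ satisfies $|T||T^\circ|\ge(c/d)^d$ [BM].

We first enclose $K_t$ in a polytope that has too many vertices, but whose vertices lie deep in $K$. Then we capture almost all of these vertices in the convex hull of a random set. Choosing points at random and repairing the few failures goes back to Rogers [R]; for $\varepsilon$-nets see [KZ]. The main work is to construct the distribution of the random points.

Until the end of the proof of Theorem 2.1 we assume $|K|=1$ and $cg(K)=0$.

The first lemma follows the scheme of [S], where ellipsoids are placed in successively chosen caps. Centers of gravity of caps are related to floating bodies in [HSW].

**Lemma 2.4.** *There is a set $Y\subset K_{t/4}$ of at most $(C\kappa)^dw(t)/t$ points with $K_t\subset[Y]$.*

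*Proof.* As long as some cap $D_j$ of volume $t$ contains none of $y_1,\dots,y_{j-1}$, put $y_j=cg(D_j)$. Let $\Sigma_j$ be the covariance matrix of the uniform distribution on $D_j$, and let
$$E_j=y_j+\tfrac1{10}\Sigma_j^{1/2}B_2^d.$$
By (A), a closed halfspace that meets $E_j$ contains at least the fraction $\frac1e-\frac1{10}>\frac14$ of $D_j$. Thus $E_j\subset D_j\cap K_{t/4}$.

Let $g_j$ be the affine function with $D_j=K\cap\{g_j\ge0\}$ and $g_j(y_j)=1$. Markov's inequality gives $|K\cap\{g_j\ge r\}|\le t/r$ for $r>0$, so $g_j\le4$ on $K_{t/4}$.

Put $S_j=\frac56y_j+\frac16E_j$. Then $g_j\ge\frac56$ on $S_j$. For $i<j$ we have $g_j(y_i)<0$, so $g_j<\frac23$ on $S_i$. Hence the $S_j$ are disjoint subsets of $K_{t/4}\setminus K_t$. By (B), $|S_j|\ge(60\sqrt{d+2})^{-d}t$. The process therefore stops with a set $Y$ that meets every cap of volume $t$, and
$$\#Y\le(60\sqrt{d+2})^d\,|K_{t/4}\setminus K_t|/t.$$

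This proves the lemma if $\ln\frac1t\ge d$. Otherwise, let $\Sigma$ be the covariance matrix of $K$. The tail estimate in (A) gives $K_{t/4}\subset2\kappa\,\Sigma^{1/2}B_2^d$, so $|K_{t/4}|\le(C\kappa/\sqrt d)^d$ by (B). Since $1/t\le e^d$, we get $\#Y\le(C\kappa)^d$. It remains to use $w(t)\ge t$. ∎

An estimate of the following kind, for a fixed sample size, is in [HLO]. We give a proof by the thinning argument of Clarkson and Shor [CS].

**Lemma 2.5.** *Let $\nu$ be a finite measure on $\mathbb R^d$ that gives mass at least $1$ to every closed halfspace containing the point $y$. Let $X$ be a Poisson process with intensity $L\nu$, where $L>d$. Then*
$$\mathbb P(y\notin[X])\le(eL/d)^de^{-L}.$$

*Proof.* For a finite nonempty set $V$ with $y\notin[V]$, let $q(V)$ be the point of $[V]$ nearest to $y$, and put
$$H(V)=\{x:\langle x-y,q(V)-y\rangle\le0\}.$$
This halfspace contains $y$ and misses $V$. For all other finite sets $V$, let $H(V)$ be a fixed closed halfspace containing $y$.

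Put each point of $X$ into $X'$ independently with probability $d/L$, and let $X''$ consist of the remaining points. Then $X''$ is a Poisson process with intensity $(L-d)\nu$, independent of $X'$. So
$$\mathbb P(X''\cap H(X')=\emptyset)\le e^{d-L}.$$

If $X\ne\emptyset$ and $y\notin[X]$, then $q(X)$ is a convex combination of at most $d$ points of $X$. With conditional probability at least $(d/L)^d$ they all belong to $X'$. In that case $H(X')=H(X)$, which misses $X''$. If $X=\emptyset$, then $H(X')$ misses $X''$ as well. Hence $(d/L)^d\,\mathbb P(y\notin[X])\le e^{d-L}$. ∎

We now construct $\nu$. For $\theta\in\mathbb R^d$ and $y\in K$ let
$$\Lambda(\theta)=\ln\int_Ke^{\langle\theta,x\rangle}dx,\qquad f_\theta(y)=e^{\langle\theta,y\rangle-\Lambda(\theta)}.$$
Each $f_\theta$ is a log-concave probability density on $K$. We denote its mean by $m_\theta$. We have
$$0\le\Lambda(\theta)\le h_K(\theta)\le2\Lambda(\theta)+2d.\tag{2.2}$$
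The first inequality is Jensen's. For the last one, integrate only over $\frac12(x_0+K)$, where $x_0\in K$ maximizes $\langle\theta,\cdot\rangle$.

The set $K\cap\{x:\langle\theta,x\rangle\ge\langle\theta,y\rangle\}$ has volume at most $1/f_\theta(y)$. Therefore
$$f_\theta(y)>1/t\quad\Longrightarrow\quad y\notin K_t.\tag{2.3}$$

The use of these densities for volume estimates is due to Klartag [K]; see also [KM], and [GP] for an application to $w(t)$. The next lemma applies to $f_\theta$ the argument that Brazitikos, Giannopoulos and Pafis [BGP] used to bound the expected halfspace depth.

**Lemma 2.6.** *There is an absolute constant $0<\varepsilon<1$ with the following property. Suppose $p=\varepsilon d\ge2$. For every $\theta$ there is an origin-symmetric convex body $T_\theta$ such that*
$$|2p\,T_\theta^\circ|\le e^{-d}\|f_\theta\|_\infty^{-1},\qquad |T_\theta|\ge c^d\|f_\theta\|_\infty,\tag{2.4}$$
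*and such that for all $\phi\in T_\theta$ and $y\in K$*
$$f_{\theta+\phi}(y)\ge e^{\langle\phi,y-m_\theta\rangle-p}f_\theta(y),\qquad h_K(\theta+\phi)\le4h_K(\theta)+6d.\tag{2.5}$$

*Proof.* Let $X$ have density $f_\theta$, let $Z_p$ be as in (B), and put $T_\theta=\frac p{2e\alpha}Z_p^\circ$. By (B),
$$|2p\,T_\theta^\circ|=|4e\alpha Z_p|\le(C\sqrt\varepsilon)^d\|f_\theta\|_\infty^{-1}.$$
Fix $\varepsilon$ with $C\sqrt\varepsilon\le1/e$. This gives the first inequality in (2.4), and the second follows from (C).

Let $\phi\in T_\theta$ and $U=\langle\phi,X-m_\theta\rangle$. By (A), $\|U\|_j\le\max\{p,j\}/(2e)$ for all $j\ge1$. Hence
$$\mathbb Ee^{|U|}\le e^{p/(2e)}+\sum_{j>p}2^{-j}\le e^p.$$
It follows that
$$\Lambda(\theta\pm\phi)\le\Lambda(\theta)\pm\langle\phi,m_\theta\rangle+p.$$
The plus sign gives the first inequality in (2.5). Adding the inequalities for both signs and using $\Lambda(\theta-\phi)\ge0$, we get $\Lambda(\theta+\phi)\le2\Lambda(\theta)+2p$. Now (2.2) gives the second. ∎

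Fix $d_0$ such that for $d\ge d_0$ and $p=\varepsilon d$
$$p\ge2,\qquad e\sqrt d\le e^{p/4},\qquad e^{-d/2}\le\varepsilon/16.$$
In the next two lemmas we assume $d\ge d_0$. For $G\ge1$ put
$$A(G)=\{y\in K:\ f_\theta(y)\ge e^{p/2}/t\ \text{ for some }\theta\in14\,dG\,K^\circ\}.$$
These sets are compact and increase with $G$. By (2.3) they lie in $K\setminus K_t$. For small $G$ they fill very little of it.

**Lemma 2.7.** *There are absolute constants $c_1,c_2>0$ such that for $1\le G\le c_1t^{-2/d}$*
$$|A(G)|\le e^{-c_2d/G}\,w(t).$$

*Proof.* We may assume that $A(G)\neq\emptyset$. Let $y\in A(G)$, with corresponding $\theta$. Then $\|f_\theta\|_\infty\ge1/t$. By (2.5), $\theta+T_\theta\subset\Omega$, where $\Omega=62\,dG\,K^\circ$. Using (2.5), the symmetry of $T_\theta$ and (2.4), we get
$$\int_\Omega f_\psi(y)\,d\psi\ge e^{-p}f_\theta(y)\int_{T_\theta}e^{\langle\phi,y-m_\theta\rangle}d\phi\ge e^{-p}f_\theta(y)\,|T_\theta|\ge\frac{c^d}{t^2}.$$
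Integrate over $y\in A(G)$. Each $f_\psi$ is a probability density, so by (C)
$$c^dt^{-2}|A(G)|\le|\Omega|\le(CG)^d.$$
If $c_1$ is small enough, this gives $|A(G)|^{1/d}\le\frac14$.

Put $\eta=\varepsilon/(70G)$. Let $y$ and $\theta$ be as above, and let $z\in K\cap(-K)$. Then $\langle\theta,z-y\rangle\ge-2h_K(\theta)\ge-28\,dG$, and so
$$f_\theta((1-\eta)y+\eta z)\ge e^{-2p/5}f_\theta(y)>1/t.$$
By (2.3),
$$(1-\eta)A(G)+\eta\,(K\cap(-K))\subset K\setminus K_t.$$
The Brunn–Minkowski inequality and (C) now give
$$w(t)^{1/d}\ge(1-\eta)|A(G)|^{1/d}+\frac\eta2\ge(1+\eta)|A(G)|^{1/d}.$$
Since $1+\eta\ge e^{\eta/2}$, we may take $c_2=\varepsilon/140$. ∎

Let $\pi(y)=y/\|y\|_K$ be the radial projection onto $\partial K$.

**Lemma 2.8.** *Let $t^{1/d}\le1/(2e)$. For every cap $D$ of volume $t$ there is $G\ge1$ such that*
$$|A(G)\cap\pi^{-1}(D)|\ge\frac{\varepsilon t}{16}\min\{G,d\}.$$

*Proof.* Write $D=K\cap\{\langle\theta,\cdot\rangle\ge b\}$, and let $F=K\cap\{\langle\theta,\cdot\rangle=b\}$ be its base. Scale $(\theta,b)$ so that $\|\theta\|_2=\mathrm{vol}_{d-1}(F)/t$.

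The function $V(r)=|K\cap\{\langle\theta,\cdot\rangle\ge r\}|$ satisfies $V(b)=t$ and $V'(b)=-t$. Moreover $V^{1/d}$ is concave on $(-\infty,h_K(\theta)]$. Hence $h_K(\theta)\le b+d$, and
$$V(b-s)\le t\,(1+s/d)_+^d\qquad\text{for all }s.$$
By (A), $V(0)\ge1/e$, and this forces $b\ge d$. Put $G=b/d$. We also have
$$e^{\Lambda(\theta)}=\int_{-\infty}^\infty e^rV(r)\,dr\le te^b\int_{-d}^\infty\Bigl(1+\frac sd\Bigr)^de^{-s}ds=te^b\,\frac{e^dd!}{d^d}\le e\sqrt d\,te^b.$$

The cone $[0,F]$ has volume $Gt$. Let $\eta=\frac\varepsilon4\min\{\frac1d,\frac1G\}$, and consider the frustum
$$R=\{\lambda x:\ x\in F,\ 1-\eta\le\lambda\le1\}.$$
Then $\pi(R)\subset D$, and
$$|R|=Gt\,\bigl(1-(1-\eta)^d\bigr)\ge\frac{Gt\,d\eta}2=\frac{\varepsilon t}8\min\{G,d\}.$$
Since $\eta b\le p/4$, every $y\in R$ satisfies
$$f_\theta(y)\ge\frac{e^{-p/4}}{e\sqrt d\,t}\ge\frac{e^{-p/2}}t.$$
By (2.4), the set $m_\theta+2p\,T_\theta^\circ$ therefore has volume at most $e^{-d/2}t\le\varepsilon t/16$.

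If $y\in R$ lies outside this set, there is $\phi\in T_\theta$ with $\langle\phi,y-m_\theta\rangle>2p$. By (2.5),
$$f_{\theta+\phi}(y)\ge e^{p/2}/t,\qquad h_K(\theta+\phi)\le4(b+d)+6d\le14\,dG.$$
So $y\in A(G)$, and the lemma follows. ∎

**Lemma 2.9.** *For every $d\ge2$ and $0<t<\frac12$ there is a measure $\nu$ on $K$ that gives mass at least $1$ to every cap of volume $t$, with*
$$\nu(K)\le C\Bigl(\frac1d+t^{2/d}\Bigr)\frac{w(t)}t.$$

*Proof.* If $d<d_0$ or $t^{1/d}>\min\{1/(2e),\sqrt{c_1}\}$, take Lebesgue measure on $K\setminus K_t$, divided by $t$.

Otherwise $G_0=\min\{d,c_1t^{-2/d}\}$ is at least $1$. Put $G_j=2^{-j}G_0$, and let $J$ be the largest index with $G_J\ge1$. Let $\nu$ be the image under $\pi$ of the measure with density
$$\frac{32}{\varepsilon t}\Bigl(\frac1{G_0}\mathbf 1_{K\setminus K_t}+\sum_{j=0}^J\frac1{G_j}\mathbf 1_{A(G_j)}\Bigr).$$

Let $D$ be a cap of volume $t$, and take $G$ from Lemma 2.8. If $G>G_0$, the first term gives $\nu(D)\ge1$. Otherwise $\frac12G_j<G\le G_j$ for some $j\le J$, and the term with index $j$ gives $\nu(D)\ge1$.

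Put $s_j=d/G_j$. By Lemma 2.7,
$$\nu(K)\le\frac{32\,w(t)}{\varepsilon t}\Bigl(\frac1{G_0}+\frac1d\sum_js_je^{-c_2s_j}\Bigr).$$
Since $s_{j+1}=2s_j$, the sum is at most $2\int_0^\infty e^{-c_2s}ds$. ∎

*Proof of Theorem 2.1.* Take $Y$ from Lemma 2.4, and take $\nu$ from Lemma 2.9 with $t/4$ in place of $t$. Since $w(t/4)\le w(t)$,
$$\nu(K)\le C\Bigl(\frac1d+t^{2/d}\Bigr)\frac{w(t)}t.$$
A closed halfspace containing a point of $Y$ contains a cap of volume $t/4$. So Lemma 2.5 applies to every $y\in Y$.

Let $X$ be a Poisson process with intensity $L\nu$, where $L=\gamma d\ln\kappa$. Since $\kappa\ge2$, a sufficiently large absolute constant $\gamma$ gives
$$\mathbb E\,\#(Y\setminus[X])\le\bigl(e\gamma\,\kappa^{-\gamma}\ln\kappa\bigr)^d(C\kappa)^d\,\frac{w(t)}t\le\frac{w(t)}t.$$
The convex hull of $X\cup(Y\setminus[X])$ lies in $K$ and contains $[Y]\supset K_t$. The expected number of points in this set is at most
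$$L\,\nu(K)+\frac{w(t)}t\le C\ln\kappa\,\bigl(1+d\,t^{2/d}\bigr)\frac{w(t)}t.\qquad∎$$

For Theorem 2.2 we need a lower bound for coverings of the sphere. Let $\sigma(\varphi)$ be the normalized measure of a spherical cap of angular radius $\varphi$ in $\partial B_2^d$. Böröczky and Wintsche [BW] found coverings of density at most $Cd\ln d$ for all $\varphi<\pi/2$.

The lower bound $cd$ follows from the method of Coxeter, Few and Rogers [CFR] when $\varphi\le1/\sqrt d$, and it has been conjectured for all radii; see [JM] for the history. Jones and McPartlon [JM] proved the bound $cd/\sqrt{\ln(1+n/d)}$ for $n$ caps of measure $2^{-o(\sqrt d)}$. We obtain the linear bound in the whole range, though not the conjectured sharp constant. As in [CFR], we start from a triangulation.

**Lemma 2.10.** *If $n$ spherical caps of radius $\varphi<\pi/2$ cover $\partial B_2^d$, then $n\,\sigma(\varphi)\ge d/(4e^2)$.*

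*Proof.* The convex hull of the centers contains $\cos\varphi\,B_2^d$, so $n>d$. Add points of the sphere until there are $m=\max\{n,2d\}\le2n$ distinct centers. Let $Q$ be their convex hull, and triangulate $\partial Q$ without new vertices.

The cones over the simplices form a complete simplicial fan. Thus every $y\in\partial B_2^d$ has a representation $y=\sum_v\lambda_v(y)v$, with nonnegative coefficients supported on the vertices of one simplex. We have
$$\sum_v\lambda_v(y)=\|y\|_Q\le\frac1{\cos\varphi},\qquad\#\{v:\lambda_v(y)>0\}=d\ \text{ for almost all }y.\tag{2.6}$$

Fix a vertex $v$. The cones that contain $v$ project to a complete fan in $v^\perp$. So for almost every unit vector $u\in v^\perp$ there are a unique simplex with vertices $v,v_2,\dots,v_d$ and a number $r=r_v(u)\in(0,\pi)$ such that
$$u=\sum_{i=2}^d\mu_iv_i-(\cot r)\,v,\qquad\mu_i>0.$$
Consequently, for $0<\rho<\pi$,
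$$\lambda_v(v\cos\rho+u\sin\rho)=(\cos\rho-\cot r\sin\rho)_+.$$
This is positive exactly when $\rho<r$, and then it equals $\sin(r-\rho)/\sin r$. Put
$$I(r)=\int_0^r(\cos\rho-\cot r\sin\rho)\,d\sigma(\rho),$$
where $d\sigma(\rho)$ is proportional to $\sin^{d-2}\rho\,d\rho$. Choose $v$, and then $u$, uniformly at random. Integrating (2.6) in polar coordinates about each vertex gives
$$\mathbb E\,\sigma(r_v(u))=\frac dm,\qquad\mathbb E\,I(r_v(u))\le\frac1{m\cos\varphi}.$$

We claim that $I$ is a convex function of $\sigma$. Indeed,
$$\frac{I'(r)}{\sigma'(r)}=\frac1{\sin^dr}\int_0^r\sin^{d-1}\rho\,d\rho,$$
and this increases on $(0,\pi)$ because
$$\sin^dr=d\int_0^r\cos\rho\,\sin^{d-1}\rho\,d\rho\ge d\cos r\int_0^r\sin^{d-1}\rho\,d\rho.$$
Now define $r\in(0,\pi/2]$ by $\sigma(r)=d/m$. Jensen's inequality gives
$$I(r)\le\frac{\sigma(r)}{d\cos\varphi}.\tag{2.7}$$

Let $U$ have distribution $d\sigma/\sigma(r)$ on $[0,r]$, and let $\ell=\sin(r-U)/\sin r$. The identity $(\cos\rho\,\sin^{d-1}\rho)'=(d\cos^2\rho-1)\sin^{d-2}\rho$ shows that $\mathbb E(\ell\cos U)=1/d$. So (2.7) says that
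$$\mathbb E(\ell\cos U)\ge\cos\varphi\ \mathbb E\ell.$$
Let $U'$ have density proportional to $\sin(r-\rho)\sin^{d-2}\rho$ on $[0,r]$. By concavity of the cosine on this interval, $\cos\mathbb EU'\ge\mathbb E\cos U'\ge\cos\varphi$, so $\mathbb EU'\le\varphi$. The density of $U'$ is log-concave, and (A) gives
$$\mathbb E\bigl(\ell\,\mathbf 1_{\{U\le\varphi\}}\bigr)\ge\frac1e\,\mathbb E\ell.$$

Since $\ell$ is a concave function of the log-concave variable $U$, the function $s\mapsto\mathbb P(\ell>s)$ is log-concave. It equals $1$ at $0$, so
$$\mathbb P(\ell>s+s')\le\mathbb P(\ell>s)\,\mathbb P(\ell>s')\qquad(s,s'\ge0).$$
Integrating over $s$ and $s'$ gives $\mathbb E\ell^2\le2(\mathbb E\ell)^2$. By the Cauchy–Schwarz inequality, $\mathbb P(U\le\varphi)\ge1/(2e^2)$. Therefore
$$\sigma(\varphi)\ge\frac{\sigma(r)}{2e^2}=\frac d{2e^2m}\ge\frac d{4e^2n}.\qquad∎$$

*Proof of Theorem 2.2.* Here $K_t=aB_2^d$ with $a=\cos\varphi\in(0,1)$. If $K_t\subset P\subset K$, the spherical caps of radius $\varphi$ about the directions of the vertices of $P$ cover the sphere. So $N(K,t)\ge d/(4e^2\sigma(\varphi))$.

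Let $F$ be the base of a cap of volume $t$. Then
$$\sigma(\varphi)|K|=t+\frac ad\,\mathrm{vol}_{d-1}(F),\qquad t\ge\frac{1-a}d\,\mathrm{vol}_{d-1}(F),$$
and hence $\sigma(\varphi)\le\tau/(1-a)$. The cap lies in a ball of radius $\sin\varphi$, so $\tau^{2/d}\le2(1-a)$. This gives
$$\bigl(1+d\,\tau^{2/d}\bigr)(1-a^d)\le3d(1-a).$$
Altogether
$$N(K,t)\ge\frac{d(1-a)}{4e^2\tau}\ge\frac{1+d\,\tau^{2/d}}{12e^2}\cdot\frac{1-a^d}\tau.$$
Finally $(1-a^d)/\tau=w(t)/t$ and $12e^2<90$. ∎

## 3. The Illumination Body

**Theorem 3.1.** *Let $K$ be a convex body in $\mathbb R^d$, let $t>0$, and let $P_n\supset K$ be a polytope with at most $n$ facets. Then*
$$\Bigl(\frac{|K^t|}{|K|}\Bigr)^{1/d}\le\Bigl(1+\frac52\,\frac{nt}{|K|}\Bigr)\Bigl(1+\frac52\,\frac{|P_n\setminus K|}{|K|}\Bigr).\tag{3.1}$$
*Suppose also that $|K^t|\le e|K|$, which holds whenever $t\le e^{-1}(d+1)^{-d}|K|$. Then:*

(i) *if $n\le\dfrac{|K^t\setminus K|}{9dt}$, then $|K^t\setminus K|\le9d\,|P_n\setminus K|$;*

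(ii) *if $n\le\dfrac{|K^t\setminus K|}{2^{d+3}t}$, then $|K^t\setminus K|\le5\,|P_n\setminus K|$.*

Theorem 3.1 of [S] assumes $r_1^{-1}B_2^d\subset K\subset r_2B_2^d$ and a lower bound on $n$. Its factor is $10^7d^2(r_1r_2)^{2+1/(d-1)}$ where (i) has $9d$. Its proof works with $t\le(5dr_1r_2)^{-d-1}|K|$ (see the derivation of (3.5) there), and our range contains this one.

For smooth bodies, $|K^t\setminus K|\,t^{-2/(d+1)}$ tends to $b_d\,as(K)$ as $t\to0$, with $b_d$ of the order $d$ [W]. So for large $n$, part (ii) gives
$$|P_n\setminus K|\ge cd\ as(K)^{\frac{d+1}{d-1}}\,n^{-\frac2{d-1}}.$$
This is the order of best approximation.

Both occurrences of $d$ in (i) are of the right order. If $K$ is itself a polytope with $n$ facets, then $|K^t\setminus K|$ is asymptotic to $dnt$ as $t\to0$, so the condition on $n$ cannot be weakened by more than a constant factor. For the conclusion we have the following.

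**Proposition 3.2.** *For every $A\ge1$ there is $c(A)>0$ such that for all large $d$ there are $K\subset P_n$ and $t>0$ with $|K^t|\le e|K|$ and*
$$n\le\frac{|K^t\setminus K|}{A\,dt},\qquad|K^t\setminus K|\ge c(A)\,d\,|P_n\setminus K|.$$

The proof of the theorem rests on two short lemmas.

**Lemma 3.3.** *Let $z\in K^t$, $\xi\ne0$ and $s>0$. Then the set*
$$M=\{x\in K:\ \langle x+sz,\xi\rangle>(1+s)h_K(\xi)\}$$
*has volume at most $((1+s)^d-1)\,t$.*

*Proof.* We may assume $\langle z,\xi\rangle>h_K(\xi)$, since otherwise $M$ is empty. The set $Q=[z,K]\cap\{\langle\cdot,\xi\rangle>h_K(\xi)\}$ is disjoint from $K$, so $|Q|\le t$. The homothety $x\mapsto(x+sz)/(1+s)$ maps $M\cup Q$ into $Q$. Hence $|M|+|Q|\le(1+s)^d|Q|$. ∎

**Lemma 3.4.** *Let $K$, $t$ and $P_n$ be as in Theorem 3.1, and let $s>0$ satisfy $((1+s)^d-1)\,nt<|K|$. Then*
$$s\,|K^t|^{1/d}\le(1+s)|P_n|^{1/d}-\bigl(|K|-((1+s)^d-1)\,nt\bigr)^{1/d}.$$

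*Proof.* Let $\xi_i$ be the outer normals of the facets of $P_n$, and let $z_i\in K^t$ maximize $\langle\cdot,\xi_i\rangle$. Remove from $K$ the sets $M$ of Lemma 3.3 for all pairs $(z_i,\xi_i)$. What remains is a compact convex set $K'$ with $|K'|\ge|K|-((1+s)^d-1)\,nt$. For $x\in K'$ and $z\in K^t$,
$$\langle x+sz,\xi_i\rangle\le\langle x+sz_i,\xi_i\rangle\le(1+s)h_{P_n}(\xi_i).$$
Thus $K'+sK^t\subset(1+s)P_n$, and the Brunn–Minkowski inequality gives the claim. ∎

*Proof of Theorem 3.1.* Assume $|K|=1$ and $cg(K)=0$, and put $\delta=|P_n\setminus K|$. We use the estimates
$$(1+\delta)^{1/d}\le1+\frac\delta d,\qquad(1-y)^{1/d}\ge1+\frac{\ln(1-y)}d\ge1-\frac{1.4\,y}d\quad\Bigl(0\le y\le\frac12\Bigr).\tag{3.2}$$

Suppose first that $nt\le\frac14$. We apply Lemma 3.4 with $s=1/d$. Since $(1+s)^d-1\le e-1$, we obtain from (3.2)
$$|K^t|^{1/d}\le1+\tfrac32\delta+\tfrac52nt.\tag{3.3}$$

If $nt>\frac14$, put $\lambda=1/(4nt)$. The function $x\mapsto|[x,K]\setminus K|$ is convex and vanishes on $K$, so $(1-\lambda)K+\lambda K^t\subset K^{\lambda t}$. By the Brunn–Minkowski inequality and (3.3) for $\lambda t$,
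$$|K^t|^{1/d}-1\le\frac{|K^{\lambda t}|^{1/d}-1}\lambda\le6\,nt\,\delta+\tfrac52nt.$$
In both cases (3.1) follows.

Next let $t\le e^{-1}(d+1)^{-d}$. Suppose that some $z\in K^t$ and some $\xi$ satisfy $\langle z,\xi\rangle>(1+\frac1d)h_K(\xi)$. For $s=d$, the set $M$ of Lemma 3.3 then contains $K\cap\{\langle\cdot,\xi\rangle\ge0\}$, which has volume at least $1/e$ by (A). This contradicts the lemma. Hence $K^t\subset(1+\frac1d)K$ and $|K^t|\le e$.

Now put $u=|K^t\setminus K|$ and assume $u\le e-1$, so that $\ln(1+u)\ge u/(e-1)$. By (3.1),
$$u\le\tfrac52(e-1)\,d\,(nt+\delta)\le4.3\,d\,(nt+\delta).$$
If $9dnt\le u$, this gives $u\le9d\delta$, which is (i).

For (ii) we have $2^dnt\le u/8<\frac12$. Apply Lemma 3.4 with $s=1$. Since $|K^t|^{1/d}\ge1+\frac1d\ln(1+u)$, we get from (3.2)
$$\frac u{e-1}\le2\delta+\frac{1.4\,u}8.$$
So $u\le5\delta$. ∎

*Proof of Proposition 3.2.* Put $\gamma=1/(16A)$ and $\beta=\ln(1/\gamma)/(d-1)$, and let $d$ be so large that $\beta\le\gamma$. Let $P_n=[-1,1]^d$, so that $n=2d$. For small $\eta>0$ put
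$$K=\{x\in P_n:\ |x_i|+\eta|x_j|\le1+\eta(1-\beta)\ \text{ for all }i\ne j\}.$$
Since $K\supset(1-\eta\beta)P_n$,
$$|P_n\setminus K|\le2^dd\,\eta\beta\le2^{d+1}\eta\ln(1/\gamma).$$

Let $z$ be a uniform random point of the box
$$R=[1,1+\gamma\eta]\times[-1+2\eta,1-2\eta]^{d-1}.$$
The only defining inequalities of $K$ that $z$ can violate are $x_1\le1$ and $x_1\pm\eta x_j\le1+\eta(1-\beta)$, $j\geq 2$. We estimate the corresponding pyramids.

On the facet $x_1=1$ we have $|x_j|\le1-\beta$ for $j\ge2$. Its area is therefore at most $2^{d-1}\gamma$, and the pyramid over it has volume at most $2^{d-1}\gamma^2\eta/d$.

On the facet $x_1\pm\eta x_j=1+\eta(1-\beta)$ we have $\pm x_j\ge|x_l|$ for all $l\ge2$. So its projection onto $\{x_1=0\}$ has area at most $2^{d-1}/(2(d-1))$. The height of $z$ above its hyperplane, measured along the first axis, is at most $\eta(\pm z_j-1+2\gamma)_+$, and this has mean at most $\eta\gamma^2$. There are $2(d-1)$ such facets.

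Adding up, we get
$$\mathbb E\,|[z,K]\setminus K|\le2^d\gamma^2\eta/d.$$
Put $t=2^{d+1}\gamma^2\eta/d$. By Markov's inequality at least half of $R$ lies in $K^t$. For small $\eta$ we have $|R|\ge2^{d-2}\gamma\eta$. By symmetry there is such a box over each of the $2d$ facets of the cube, and these boxes are disjoint. Hence
$$|K^t\setminus K|\ge2^{d-2}d\gamma\eta=A\,dnt,\qquad\frac{|K^t\setminus K|}{|P_n\setminus K|}\ge\frac{\gamma\,d}{8\ln(1/\gamma)}.$$
For small $\eta$, inequality (3.1) also gives $|K^t|\le e|K|$. ∎
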